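\documentclass[prd,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\D{{\cal D}}

\begin{document}

\title{Coexistence of stable rotating black holes and a long-range scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Einstein gravity with one real, minimally coupled scalar field, whose potential is a polynomial bounded from below, has asymptotically flat rotating black holes with long-range scalar hair. They are stable under axisymmetric perturbations, in the sense that the second variation of the mass at fixed horizon area and angular momentum is positive. Back-reaction is included exactly, and both the metric and the scalar are perturbed. The hair is a bubble of true vacuum held in the throat of a nearly extremal hole. With a positive cosmological constant we obtain stable hair as a test field, for a potential that is positive everywhere.
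\end{abstract}

\maketitle

A scalar field that fills the Universe must also be present at the horizon of every black hole (BH). For wide classes of potentials, the no-hair theorems \cite{nohair} force it to be constant outside an isolated BH. Zloshchastiev \cite{Z} asked for a neutral solution that (i) has an event horizon, (ii) is regular on and outside it, with spherical topology and finite mass, and (iii) does not reduce to a vacuum BH. He found an exact static example with one real, minimally coupled, long-range field, and many others have appeared since \cite{exact,review}. A BH that is to survive must also be (iv) stable, and the no-hair conjecture is often stated for stable solutions only \cite{Bizon}.

Requirement (iv) has been the obstacle. Anabal\'on and Deruelle \cite{AD} found growing radial modes in a closely related exact family. The numerical static solutions with flat \cite{numflat} or de Sitter \cite{TMN} asymptotics are unstable too, although Ref.~\cite{GQ} reports static solutions that pass certain stability tests. Rotation was added to the exact solutions to first order in the spin \cite{ABS}. Other known routes change the problem, by using anti-de Sitter asymptotics \cite{AdS} or a complex field that oscillates in time \cite{HR}. To our knowledge, no asymptotically flat BH with real, minimally coupled scalar hair has been shown to have positive perturbation energy. Here we construct solutions that satisfy (i)--(iii), rotate rapidly, and have positive energy for axisymmetric perturbations.

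\medskip
\textit{The model.}
We set $G=1$ and take ${\cal L}\propto R-\frac12(\partial\phi)^2-V$, where
\begin{equation}
V=\eta^2P(\phi/\eta),\qquad P=b^2P_0-bhP_1,\qquad
P_0(s)=\tfrac12s^6(1-s)^2,\qquad P_1(s)=\tfrac1{20}(7s^6-6s^7),
\label{pot}
\end{equation}
and $b,h,\eta>0$. Then $P'=bs^5(1-s)[b(3-4s)-\frac{21}{10}h]$. For large $b$ the potential has a massless local minimum $V(0)=0$ and a global minimum $V(\eta)=-\eta^2bh/20$.

Consider a smooth family, labelled by $\epsilon$, of axisymmetric asymptotically flat solutions of the constraints which equals the $t=0$ slice of a BH at $\epsilon=0$. Let the data be maximal and bounded by a minimal sphere, with fixed area ${\cal A}$ and angular momentum $J$. The coordinates and fall-off are specified at Eq.~(\ref{brill}). A dot denotes $d/d\epsilon$ at $\epsilon=0$. We call the BH \emph{stable} if for every such family the ADM mass has $\dot M=0$, and $\ddot M>0$ unless the first-order perturbation is a change of coordinates. Here $\ddot M$ is the canonical energy, whose positivity is the Hollands--Wald criterion for linear axisymmetric stability \cite{HW,Keir}.

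\begin{theorem}
There are a number $a_*<1$ and an interval $I\subset(0,\infty)$ with the following property. Take any $a\in(a_*,1)$, then any sufficiently large $b$, then almost any $h\in I$, and then any sufficiently small $\eta$. The model (\ref{pot}) has a smooth, stationary, axisymmetric, asymptotically flat BH solution with a nondegenerate spherical horizon, $J=a$ and $M=1+O(\eta^2)$. The scalar is invariant under both symmetries, is smooth across the horizon, and obeys $\phi=\eta q/r+o(1/r)$ with $q>0$. This BH is stable.
\end{theorem}

The unit of length is arbitrary. The Kerr metric with $\phi=0$ and the same $M$ and $J$ solves the same theory, and the stability proof below applies to it as well. So one theory has two different stable neutral BHs with equal mass and angular momentum.

We first locate a trap for a thin wall and then build a test field in it. We then switch on gravity and compute $\ddot M$.

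\medskip
\textit{Equilibrium walls.}
A thin wall enclosing the true vacuum is pushed outward by a pressure proportional to $h$. It is pulled inward by the mean curvature $H$ of its world tube, taken with the outward normal. We therefore look for two surfaces between which $H$ increases outward.

In the Kerr metric of unit mass let $y$ be the polar angle, $c=\cos y$, $\Sigma=r^2+a^2c^2$ and $\Delta=r^2-2r+a^2$. On stationary axisymmetric functions,
\[
\Sigma\,\Box=\partial_r\Delta\partial_r+\partial_c(1-c^2)\partial_c .
\]

\begin{lemma}
There are $a_*<1$, constants $0<h_1<h_2$, and smooth axisymmetric spheres ${\cal S}_1$ inside ${\cal S}_2$, such that for $a_*<a\le1$ both lie outside the horizon, $H<h_1$ on ${\cal S}_1$, and $H>h_2$ on ${\cal S}_2$.
\end{lemma}

\emph{Proof.} By continuity it suffices to treat $a=1$. Put $\rho=r-1$ and $S=\sqrt{1+c^2}$, so that $\Sigma=S^2+2\rho+\rho^2$. For a surface $\rho=e^{g(c)}$, let $\Gamma=[1+(1-c^2)g'^2]^{-1/2}$. The divergence of the unit normal gives
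\[
\Sigma H=\partial_\rho(\rho\sqrt\Sigma\,\Gamma)-\partial_c\big((1-c^2)\sqrt\Sigma\,\Gamma g'\big).
\]
Define $p=S\Gamma g'$, $Z=(1-c^2)p$ and $R=S\Gamma=[S^2-(1-c^2)p^2]^{1/2}$. Then $g'=p/R$, and
\begin{equation}
\Sigma H=R-Z'+\rho\,[\,2R/S^2-(Z/S^2)'\,]+O(\rho^2).
\label{Hexp}
\end{equation}

First we make the leading term of $H$ constant, by solving
\begin{equation}
Z'=R-h_*S^2,\qquad Z(0)=Z(1)=0,\qquad h_*=\tfrac34\int_0^1R\,dc .
\label{ode}
\end{equation}
We seek a fixed point of $Tp=(1-c^2)^{-1}\int_0^c(R-h_*S^2)$ among continuous functions on $[0,1]$ with $\|p\|=\sup|p|/c\le\frac12$. A function $f$ of zero mean obeys $|\int_0^cf|\le c(1-c)\,{\rm osc}f$. Hence $\|Tp\|\le{\rm osc}(R-h_*S^2)$.

On this ball $(1-c^2)p^2\le\frac1{16}$, so $R>0.96$ and $0\le S-R<0.032$. Also $0.72<h_*\le\frac34(\int_0^1S^2)^{1/2}=\sqrt3/2$. Thus $S-h_*S^2$ is decreasing, with oscillation $h_*+1-\sqrt2<0.453$, and $\|Tp\|<\frac12$. For two elements of the ball,
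\[
|R-\tilde R|\le\frac{c^2(1-c^2)}{1.92}\,\|p-\tilde p\|\le\tfrac17\|p-\tilde p\|,
\qquad\text{so}\qquad
\|T p-T\tilde p\|\le(2+\tfrac34)\tfrac17\|p-\tilde p\| .
\]
Therefore $T$ has a fixed point.

The fixed point is smooth up to $c=1$. Indeed, if $p\in C^l$, then $(1-c^2)p^2\in C^{l+1}$, because its derivative is $2pZ'+2cp^2$. So $Z\in C^{l+2}$ and $p\in C^{l+1}$. The odd extension of $Z$ solves (\ref{ode}) on $[-1,1]$ and gives a smooth even $g$.

At any zero of $Z$ we have $Z'=S(1-h_*S)$, and $1-h_*S$ is strictly decreasing on $[0,1]$. If $Z$ were negative between zeros $0\le c_1<c_2\le1$, we would have $Z'(c_1)\le0\le Z'(c_2)$, which is impossible. So $Z\ge0$ on $[0,1]$, and $Z\not\equiv0$.

Now take the surfaces $\rho=\delta\,e^{g+\delta\psi}$ with $\delta$ small. To first order $p$ changes by $\delta S\Gamma^3\psi'$, and $R$ changes by $-(1-c^2)g'$ times that. Equations (\ref{Hexp}) and (\ref{ode}) give
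\[
S^2(H-h_*)=\delta\Big[e^gS^{-4}(S^2Z)'-e^{-g}\big(e^g(1-c^2)S\Gamma^3\psi'\big)'\Big]+O(\delta^2).
\]
Direct integration gives a smooth $\psi$ that makes the bracket equal to $\hat hS^2$, provided that the constant $\hat h$ satisfies
\[
\hat h\int_{-1}^1e^gS^2dc=\int_{-1}^1e^{2g}S^{-4}(S^2Z)'dc
=2\int_0^1\frac{Ze^{2g}}{S^2}\Big(\frac{4c}{S^2}-\frac{2p}{R}\Big)dc .
\]
On $(0,1]$ we have $4c/S^2\ge2c>2p/R$. Hence $\hat h>0$, and $H=h_*+\hat h\delta+O(\delta^2)$. The surfaces with parameters $\delta$ and $2\delta$ prove the lemma. $\square$

We fix an interval $I=[h_-,h_+]$ with $h_1<h_-<h_+<h_2$, and a spin $a\in(a_*,1)$.

\medskip
\textit{The scalar field on the Kerr background.}
Put $k=\sqrt{1-a^2}$, $r=1+k\cosh x$, $z=x+iy$ and $W_0=k\sinh x\sin y$. From now on $\nabla$ is the flat gradient in $(x,y)$. Integrals are over $x\ge0$, $0\le y\le\pi$, with measure $dx\,dy$ unless another is shown. The operator
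\[
\D_{ij}=\partial_x^2+i\coth x\,\partial_x+\partial_y^2+j\cot y\,\partial_y
\]
is the Laplacian of $\mathbb H^{i+1}\times S^{j+1}$ on rotation-invariant functions. We have $\Sigma\Box=\D_{11}$. Smoothness on $\mathbb H^2\times S^2$ is the same as regularity on the horizon and the axis.

In Weyl coordinates, $2\pi\int W_0|\nabla f|^2$ is the Dirichlet integral of flat $\mathbb R^3$. The distances to the two ends of the horizon rod are $k(\cosh x\mp\cos y)$, and their product $k^2|\sinh z|^2$ is the Jacobian. Adding the Hardy inequalities centred at these two points gives
\begin{equation}
\int W_0\,\Xi f^2\le4\int W_0|\nabla f|^2,\qquad
\Xi=\frac{\cosh^2x}{|\sinh z|^2}\ge1 .
\label{hardy}
\end{equation}
This holds for bounded $f$ of finite energy that tend to zero at infinity. No condition is needed at $\partial\{W_0>0\}$, because a line has zero capacity in $\mathbb R^3$.

\begin{lemma}
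For large $b$ and almost every $h\in I$, the equation $\Box s=P'(s)$ has a regular solution $0<s_h<1$, with $rs_h$ bounded above and away from zero. For some $c_0>0$ and all decaying $u$ of finite energy,
\begin{equation}
\int W_0\big(|\nabla u|^2+\Sigma P''(s_h)u^2\big)\ge c_0\int W_0|\nabla u|^2 .
\label{coer}
\end{equation}
\end{lemma}

\emph{Proof.} Let $d$ be the outward signed distance from ${\cal S}_j$. In a fixed tube around the surface, $\Box d<h_1$ for $j=1$ and $\Box d>h_2$ for $j=2$. Given a function $e(s)$, put $E=P_0+e/b$ and let $s(d)$ solve $s'(d)=-b\sqrt{2E}$. Then
\begin{equation}
\Box s-P'(s)=b\,\big[e'+hP_1'-\sqrt{2E}\;\Box d\big].
\label{layer}
\end{equation}
For $j=1,2$ we choose
\[
e_1=\gamma+h_1\!\int_0^s\!(\sqrt{2P_0}+\gamma)-h_-P_1,\qquad
e_2=-\gamma+h_2\!\int_0^s\!(\sqrt{2P_0}-\gamma)-h_+P_1 .
\]
Since $\int_0^1\sqrt{2P_0}=P_1(1)=\frac1{20}$, a small $\gamma>0$ gives $e_1(0)>0>e_1(1)$ and $e_2(0)<0<e_2(1)$.

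For large $b$, the function $E_1$ is positive on $[0,s_1)$ and vanishes at $s_1$, where $1-s_1\asymp b^{-1/2}$. Likewise $E_2$ is positive on $(s_2,1]$ and vanishes at $s_2\asymp b^{-1/6}$. On an interval of fixed length next to each zero, $|E'|\ge b^{-5/6}/C$, and on the rest of the range $E\ge1/(Cb)$. Each layer thus has width $b^{-1}\int ds/\sqrt{2E}=O(b^{-1/2})$ and fits in its tube. Moreover $|\sqrt{2E}-\sqrt{2P_0}|<\gamma$ and $P_1'\ge0$. So for all $h\in I$ the expression (\ref{layer}) is nonnegative for $j=1$ and nonpositive for $j=2$.

Let $\underline s$ equal $s_1$ inside ${\cal S}_1$, fall to $0$ across the first layer, and vanish beyond it. Let $\bar s$ equal $1$ inside ${\cal S}_2$, fall to $s_2$ across the second layer, and equal $s_2$ beyond it. These functions are $C^1$ where they reach $s_1$ and $s_2$. The kink of $\underline s$ at $0$ is convex, and that of $\bar s$ at $1$ is concave. Also $P'(s_1)<0<P'(s_2)$. Hence $\underline s\le\bar s$ are a weak subsolution and a weak supersolution.

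Monotone iteration \cite{Sattinger} gives a least solution above $\underline s$ on $x\le L$ that vanishes at $x=L$. It lies below $\bar s$ and is nondecreasing in both $L$ and $h$. Let $s_h$ be its limit as $L\to\infty$. The strong maximum principle gives $0<s_h<1$.

Beyond the second layer $P'(s)\ge0$. Comparison with the harmonic function $Q=\ln\coth(x/2)$, before taking the limit, gives $s_h\le C/r$. Then $0\le\Sigma P'(s_h)/s_h\le C/r^2$ at large $r$, whereas $\D_{11}(Q+Q^2)=2/\sinh^2x$. So a small multiple of $Q+Q^2$ is a lower barrier, and $s_h\ge1/(Cr)$.

At a fixed point of space, the monotone function $h\mapsto s_h$ is differentiable for almost every $h$. Fix such an $h$. The difference quotients $(s_{h+\delta}-s_h)/\delta$ are nonnegative and bounded at that point. They solve linear equations whose coefficients and sources are bounded locally, uniformly in $\delta$. By the Harnack inequality and elliptic estimates \cite{GT}, a subsequence converges to a function $\varsigma\ge0$ with
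\[
\big(-\D_{11}+\Sigma P''(s_h)\big)\varsigma=b\Sigma P_1'(s_h)>0 .
\]
Hence $\varsigma>0$. Writing $u=\varsigma\cdot(u/\varsigma)$ shows that the left side of (\ref{coer}) is at least $\int W_0\,b\Sigma P_1'(s_h)u^2/\varsigma$, first for compactly supported $u$ and then by density. It is therefore positive for $u\ne0$. Since $\Sigma P''(s_h)=O(r^{-2})$, Eq.~(\ref{hardy}) and the Rellich theorem make the potential term compact relative to the Dirichlet integral. Positivity then implies (\ref{coer}). $\square$

\medskip
\textit{Back-reaction.}
We write the metric as
\[
ds^2=X(d\varphi-\omega\,dt)^2+X^{-1}\big[-W^2dt^2+e^{2\nu}(dx^2+dy^2)\big],
\]
and define the twist potential $Y$ by $(\omega_x,\omega_y)=WX^{-2}(-Y_y,Y_x)$. Put $\chi=\ln X$, $e^{2\mu}=e^{2\nu}/X$ and $U=e^{-\chi}V$. Regard $\Psi=(\chi,Y,\phi)$ as a map into $\mathbb H^2\times\mathbb R$, with metric $d\chi^2+e^{-2\chi}dY^2+d\phi^2$ and covariant derivative $D$. The standard reduction along $\partial_\varphi$ turns the field equations into
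\begin{gather}
\nabla^2W=-e^{2\nu}UW,\qquad D\cdot(W\nabla\Psi)=We^{2\nu}\,{\rm grad}\,U,\label{eom}\\
{\cal C}\equiv2\nabla^2\nu+\tfrac12|\nabla\Psi|^2+e^{2\nu}U=0,\qquad
F\equiv W_{zz}-2\nu_zW_z+\tfrac12W\Psi_z\cdot\Psi_z=0 .\label{con}
\end{gather}
Differentiating $F$ and using only (\ref{eom}), one finds
\begin{equation}
\partial_{\bar z}F=-\tfrac14W_z\,{\cal C}.
\label{bianchi}
\end{equation}
The Kerr solution has $W=W_0$, $e^{2\mu}=\Sigma$, and \cite{Dain}
\[
X_0=\frac{(r^2+a^2)^2-a^2\Delta\sin^2y}{\Sigma}\sin^2y,\qquad
Y_0=2a(c^3-3c)-\frac{2a^3c\sin^4y}{\Sigma}.
\]

We look for a solution of the form
\[
W=W_0e^w,\quad X=X_0e^\alpha,\quad Y=Y_0+\zeta X_0\sin^2y,\quad \nu=\nu_0+\vartheta,\quad\phi=\eta s .
\]
Let ${\cal B}^l$ be the space of functions on the cylinder $\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ that are even in $x$ and in $y$, and for which $f\cosh^{3/4}x$ has finite $C^{l,1/2}$ norm. We take $w,\alpha,\zeta,\vartheta,s\in{\cal B}^2$, and add an unknown constant $\varpi$. With $\D=\D_{11}+\nabla w\cdot\nabla$, we solve
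\begin{equation}
\begin{aligned}
&\D_{22}w+|\nabla w|^2+\eta^2e^{2\mu}P(s)=0,\\
&\D\chi+|\nabla Y|^2/X^2+\eta^2e^{2\mu}P(s)=0,\\
&(X_0\sin^2y)^{-1}(\D Y-2\nabla\chi\cdot\nabla Y)=0,\\
&{\cal C}-\varpi\cosh^{-2}x=0,\\
&\D s-e^{2\mu}P'(s)=0 .
\end{aligned}
\label{sys}
\end{equation}
These are (\ref{eom}) and a relaxed form of ${\cal C}=0$.

The left sides depend smoothly on $\eta^2$ and the unknowns, and take values in ${\cal B}^0$. To see this, note that $f_x\coth x$ and $f_y/\sin y$ lie in ${\cal B}^0$ when $f\in{\cal B}^2$. Also $\partial_xY_0=O(\sin^4y)$, $\partial_yY_0=O(\sin^3y)$, and $\Sigma s^5=O(r^{-7/4})$. At $\eta=0$ the system is solved by the Kerr metric with $s=s_h$ and $\varpi=0$. The derivative there is block triangular in the order $w$, $(\alpha,\zeta)$, $(\vartheta,\varpi)$, $s$. We check that each diagonal block is invertible.

First, for $i\ge1$ the function $f=\cosh^{-3/4}x$ obeys $\D_{ij}f\le-\frac3{16}f$. By the maximum principle and Schauder estimates, $\D_{11}$, $\D_{22}$ and $\D_{15}-6$ are isomorphisms from ${\cal B}^2$ to ${\cal B}^0$. This settles the $w$ block.

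Second, let $\ell=\ln(X_0/\sin^2y)$. The third equation acts on $\zeta$ by
\[
\D_{15}-\big(2+|\nabla\ell|^2+4\ell_y\cot y+|\nabla Y_0|^2/X_0^2\big),
\]
and the bracket is smooth and tends to $6$. The second equation acts on $(\alpha,\zeta)$ by $\D_{11}\alpha$ plus lower-order terms with smooth decaying coefficients. So the $(\alpha,\zeta)$ block is a triangular isomorphism plus a compact operator, and has index zero. It is the Jacobi operator of the harmonic map $\Phi=(\chi,Y)$. An element of its kernel is a tangent field $\bar v$ with
\[
\int W_0\big(|D\bar v|^2+{\cal R}\big)=0,\qquad
{\cal R}=\sum_{i=x,y}\big(|\bar v|^2|\partial_i\Phi|^2-(\bar v\cdot\partial_i\Phi)^2\big)\ge0 .
\]
The boundary term at infinity is $O(r^{-1/2})$ and drops out. Thus $|\bar v|$ is constant, and $\bar v=0$. This is Carter's argument \cite{Carter}.

Third, Fourier series in $y$ show that $\nabla^2$ maps ${\cal B}^2$ bijectively onto the functions in ${\cal B}^0$ with zero integral. The constant $\varpi$ supplies the missing direction.

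Fourth, $\D_{11}-\Sigma P''(s_h)$ has index zero, and it is injective by (\ref{coer}).

The implicit function theorem now gives a solution of (\ref{sys}) within $O(\eta^2)$ of the background. Repeated Schauder estimates, applied in the order $w,s,\alpha,\zeta,\vartheta$, show that it is smooth and that all its derivatives decay at the same rate.

It remains to prove that $\varpi=0$ and $F=0$. Write $W=\tilde W\sin y$ and $X=e^{\tilde\chi}\sin^2y$. Then
\begin{equation}
F=W_{zz}-2\mu_zW_z+\chi_z\sin y\,\big(\tfrac12\tilde W\tilde\chi_z-\tilde W_z\big)+\tfrac12W\big(Y_z^2/X^2+\phi_z^2\big).
\label{F}
\end{equation}
This is smooth on the whole cylinder. At $z=0$ and $z=i\pi$ the first and third terms are $\mp\frac i2W_{xy}$ and the others vanish, so $F=0$ there. Since $F$ vanishes for Kerr, $F=O(e^{|x|/4})$.

Thus $F/\sinh z$ is bounded and decays at both ends of the cylinder. Stokes' theorem and (\ref{bianchi}) give
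\[
\varpi\int_{\rm cylinder}\frac{W_z}{\sinh z\,\cosh^2x}=0 .
\]
But $W_z/\sinh z=k/2i+O(\eta^2)$ uniformly, so $\varpi=0$. Now $F$ is entire, periodic and $O(e^{|x|/4})$. It is therefore constant, and so it is zero. All the field equations hold.

On the axis, (\ref{F}) gives ${\rm Im}\,F=\frac12W_y\,\partial_x(\mu-\tilde\chi/2)$. Hence $\mu-\tilde\chi/2$ equals its value at infinity, which is zero, and there is no conical singularity. At $x=0$ we have ${\rm Im}\,F=-\frac12(W_{xy}-\nu_yW_x)$. Hence the surface gravity $\kappa=W_xe^{-\nu}>0$ is constant.

The function $\omega$, normalized to vanish at infinity, is smooth and even. It is $O(r^{-7/4})$, and it equals a constant $\Omega$ at $x=0$. The metric and $\phi$ therefore extend smoothly across a bifurcate horizon, in the coordinates $xe^{\pm\kappa t}$ and $\varphi-\Omega t$. The metric is asymptotically flat at the rate $r^{-3/4}$ and has integrable scalar curvature on the $t=0$ slice. So the ADM mass is well defined and equals $1+O(\eta^2)$. The angular momentum is $J=\frac18(Y|_{y=\pi}-Y|_{y=0})=a$.

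Finally, $\D_{11}s=O(r^{-3/2})$. Separation of variables gives $s=q/r+o(1/r)$ with $q=-\frac12\int W_0\D_{11}s$. This number is continuous in $\eta$, and by Lemma 2 it is positive at $\eta=0$.

\medskip
\textit{Stability.}
An axisymmetric asymptotically flat metric on the exterior of a ball can be put in Brill's form
\begin{equation}
X^{-1}e^{2\nu}(dx^2+dy^2)+X(d\varphi+A)^2,\qquad x\ge x_0
\label{brill}
\end{equation}
(Theorem 2.2 of Ref.~\cite{CN}, with isotropic radius $ke^x/2$). The momentum constraint along $\partial_\varphi$ gives a twist potential $Y$ \cite{Dain}. Its values on the two axes are $\mp4J$, and it differs from them by $O(\sin^4y)$.

We take our families in this form, with the boundary at $x_0(\epsilon)$ and $x_0(0)=0$. The changes of $\nu$, $\chi$ and $\phi$, and the change of $Y$ divided by $X\sin^2y$, are assumed smooth in $(\epsilon,x,y)$ and $O(r^{-3/4})$ together with their derivatives. The remaining data have the matching fall-off. For maximal data the Hamiltonian constraint reads
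\begin{equation}
{\cal C}+{\cal T}=0,\qquad
{\cal T}=e^{2\mu}\big(|K^\perp|^2+\tfrac12\Pi^2\big)+\tfrac12Xe^{-2\mu}(\partial_xA_y-\partial_yA_x)^2 .
\label{ham}
\end{equation}
Here $\Pi$ is the scalar momentum, and $K^\perp$ is the extrinsic curvature without its mixed $\varphi x$ and $\varphi y$ components. Every quantity squared in ${\cal T}$ vanishes at $\epsilon=0$. So $\dot{\cal T}=0$ and $\ddot{\cal T}\ge0$.

Write $n=\dot\nu$ and $v=\dot\Psi=(\bar v,u)$, with $u=\dot\phi$. Regularity of the axis gives $n=\dot\chi$ and $\ddot\nu=\ddot\chi$ there. The background has $\nu_x=0$ at $x=0$, so $\dot{\cal A}=2\pi\int e^\nu n\,dy=0$, with the integral taken at $x=0$.

We first choose a gauge. At $x=0$, define
\[
\xi^y=e^{-\nu}\int_0^ye^\nu n\,dy .
\]
Because $\dot{\cal A}=0$, this is smooth, odd and periodic. It is therefore the boundary value of the imaginary part of a holomorphic function $\xi=\sum_{j\ge1}\xi_je^{-jz}$, with real and rapidly decreasing $\xi_j$. The change $z\to z+\epsilon\,\xi(z-x_0)$ preserves the form (\ref{brill}), the axes and the fall-off. At $x=0$ it replaces $n$ by $n-e^{-\nu}(e^\nu\xi^y)_y=0$.

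So we may assume that $n=0$ at $x=0$. The boundary is now a curve $x=\epsilon f(y)+O(\epsilon^2)$. Its minimality gives $n_x+\nu_{xx}f-e^{-\nu}(e^\nu f_y)_y=0$. Differentiating the area twice and using this equation, we get
\begin{equation}
0=\frac{\ddot{\cal A}}{2\pi}=\int e^\nu\ddot\nu\,dy-{\cal J},\qquad
{\cal J}=\int e^\nu\big(f_y^2+\nu_{xx}f^2\big)dy ,
\label{area}
\end{equation}
with both integrals at $x=0$. For Kerr, with $r_H=1+k$,
\[
\nu_{xx}\big|_{x=0}=\frac{2kr_H(r_H^2+a^2)-a^2k^2\sin^2y}{(r_H^2+a^2)^2}>0 .
\]
This inequality persists for small $\eta$. Hence ${\cal J}>0$ unless $f=0$.

The linearization of ${\cal C}$ is $L(n,v)=2\nabla^2n+\nabla\Psi\cdot Dv+e^{2\nu}(dU(v)+2Un)$. By (\ref{eom}), for any pair $(n,v)$,
\begin{equation}
WL(n,v)=\nabla\cdot{\bf j},\qquad{\bf j}=2W\nabla n-2n\nabla W+W\,v\cdot\nabla\Psi .
\label{div}
\end{equation}
The flux density on the axis is $2W_y(v^\chi-n)$, which vanishes. The outward flux at $x=0$ is $2\kappa\int e^\nu n\,dy$. The flux at infinity is $\lim2r\int(n_x-n+v^\chi)\sin y\,dy$, which is $-8$ times the variation of the ADM mass integral for (\ref{brill}) \cite{CN}.

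The first derivative of (\ref{ham}) is $L(n,v)=0$, and integrating it gives $\dot M=0$. The second derivative contains $L(\ddot\nu,D_\epsilon v)$, to which (\ref{div}) applies in the same way. Using (\ref{area}), and the fact that the Hessian of $1/X$ on $\mathbb H^2$ is $1/X$ times the metric, we obtain
\begin{gather}
8\ddot M=B+2\kappa{\cal J}+\int W\ddot{\cal T},\label{Mdd}\\
B=\int W\Big\{|Dv|^2+{\cal R}+e^{2\mu}\big[V''u^2+2V'u\,(2n-\dot\chi)+V(|\bar v|^2-4n\dot\chi+4n^2)\big]\Big\}.\nonumber
\end{gather}

To control $B$ we need a bound on $n$. Let $\|f\|^2=\int Wf^2$, and let $C$ denote constants independent of $\eta$. Since $W/W_0=1+O(\eta^2)$ and $|\nabla|v||\le|Dv|$, Eq.~(\ref{hardy}) gives $\|\Xi^{1/2}v\|\le C\|Dv\|$. We also have $|e^{2\mu}V|\le C\eta^2$ and $|e^{2\mu}V'|\le C\eta$.

Put $\tau=\sinh^2x/|\sinh z|^2$, which equals $1$ on the axis and $0$ on the horizon. Then $\sigma=n-\tau\dot\chi$ vanishes on both, and
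\[
{\bf j}=2W\nabla\sigma-2\sigma\nabla W+W{\bf g},\qquad
{\bf g}=2\nabla(\tau\dot\chi)+\dot\chi\,(\nabla\chi-2\tau\nabla\ln W)+\frac{\dot Y\nabla Y}{X^2}+u\nabla\phi .
\]
Up to a bounded term, $\nabla\chi-2\tau\nabla\ln W$ equals $(-2\tau\coth x,\;2(1-\tau)\cot y)$. This vector and $\nabla\tau$ are bounded by $C\Xi^{1/2}$. The quantities $\nabla Y/X$ and $\nabla\phi$ are bounded, and $|\nabla\dot\chi|\le|Dv|+C|v|$. Hence $\|{\bf g}\|\le C\|Dv\|$.

Multiply $\nabla\cdot{\bf j}=0$ by $\sigma$ and integrate. All boundary terms vanish, and (\ref{eom}) gives
\[
2\|\nabla\sigma\|^2=\int We^{2\mu}V\sigma^2-\int W\,{\bf g}\cdot\nabla\sigma .
\]
By (\ref{hardy}), the first term on the right can be absorbed into the left side for small $\eta$. Therefore $\|\nabla\sigma\|\le C\|Dv\|$, and a further use of (\ref{hardy}) gives
\begin{equation}
\|n\|\le C\|Dv\| .
\label{nbound}
\end{equation}

The terms in $B$ that contain $V'$ or $V$ are now bounded by $C\eta\|Dv\|^2$. The function $e^{2\mu}V''$ differs from $\Sigma P''(s_h)$ by $O(\eta^2)$, uniformly. Since $|Dv|^2=|D\bar v|^2+|\nabla u|^2$ and ${\cal R}\ge0$, Eq.~(\ref{coer}) yields
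\[
B\ge\big(\min(1,c_0)-C\eta\big)\|Dv\|^2 .
\]
For small $\eta$, all three terms in (\ref{Mdd}) are nonnegative. If $\ddot M=0$, then $v=0$ and $f=0$, and $n=0$ by (\ref{nbound}). The first variations of $K^\perp$, $\Pi$ and $dA$ vanish as well. What remains is a redefinition of $\varphi$. This completes the proof of the theorem. $\square$

\medskip
\textit{Black holes in a de Sitter universe.}
Now add a cosmological constant, replacing $V$ by $2\Lambda+V$, and treat $\phi$ as a test field on the Kerr--de Sitter metric. On invariant functions,
\[
\Sigma\Box=\partial_r\Delta_\Lambda\partial_r+\partial_c(1-c^2)(1+\tfrac13\Lambda a^2c^2)\partial_c,\qquad
\Delta_\Lambda=(r^2+a^2)(1-\tfrac13\Lambda r^2)-2r .
\]
For fixed $a\in(a_*,1)$ and small $\Lambda>0$, the strict inequalities of Lemma 1 persist. The event and cosmological horizons are simple zeros of $\Delta_\Lambda$. Between them, $\Sigma\Box$ is a smooth elliptic operator on $S^2\times S^2$, with $r$ as the height on the first sphere.

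The barriers of Lemma 2 are constant outside their layers, so they can be built here in the same way. Monotone iteration gives a solution that is regular on both horizons. It is nonconstant, because it is at least $s_1$ inside ${\cal S}_1$ and at most $s_2$ beyond the second layer. For almost every $h\in I$, the same difference-quotient argument shows that $-\Box+P''(s_h)$ is positive definite. The conserved energy of an axisymmetric scalar perturbation is this quadratic form plus a positive kinetic term, so no such mode grows.

When $\eta^2bh<40\Lambda$, the total potential is positive everywhere and the dominant energy condition holds. Thus stable test-field hair exists in an accelerating universe without any negative energy. We have not proved back-reaction or gravitational stability for $\Lambda>0$.

\medskip
\textit{Origin of the stability.}
The following remark explains the mechanism and is not used in the proof. In vacuum, the mean curvature of parallel world tubes obeys $\partial_dH=-{\cal K}^a{}_b{\cal K}^b{}_a$, where ${\cal K}$ is their extrinsic curvature. For a static tube ${\cal K}$ has real eigenvalues. So $H$ decreases outward, and a displaced wall runs away. With frame dragging the eigenvalues can be complex, and the sign can change. In the extremal throat \cite{BH}, the scaling symmetry makes the wall neutrally stable at leading order. The correction $\hat h>0$ then confines it.

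Bubbles around spinning BHs have been studied before as seeds of vacuum decay \cite{bubbles}. Stable transition layers in flat domains go back to Refs.~\cite{layers}, and we have borrowed that idea. Our use of the hyperbolic target follows Refs.~\cite{Carter,Dain}. Positive energies for axisymmetric perturbations of Kerr were constructed by Moncrief and Gudapati \cite{MG}, and the horizon gauge above is modelled on theirs and on that of Ref.~\cite{HW}. Related nonlinear mass bounds \cite{KSW} assume an energy condition, which our asymptotically flat solutions violate.

The result has three limits. First, the potential differs from that of Ref.~\cite{Z}, and the solution is not in closed form. Second, the proof gives no useful value of $a_*$, which we expect to be extremely close to $1$, so we make no astrophysical claim. Third, the stability proved is energetic and axisymmetric. Nonaxisymmetric perturbations, for which the canonical energy criterion does not apply \cite{HW}, and nonlinear evolution remain open.

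\begin{thebibliography}{99}
\bibitem{nohair} J. D. Bekenstein, Phys. Rev. D {\bf 5}, 1239 (1972); {\bf 51}, R6608 (1995); D. Sudarsky, Class. Quantum Grav. {\bf 12}, 579 (1995).
\bibitem{Z} K. G. Zloshchastiev, Phys. Rev. Lett. {\bf 94}, 121101 (2005), hep-th/0408163.
\bibitem{exact} A. Anabal\'on, arXiv:1204.2720; A. Anabal\'on and J. Oliva, arXiv:1205.6012; X.-H. Feng, H. L\"u and Q. Wen, Phys. Rev. D {\bf 89}, 044014 (2014).
\bibitem{review} C. A. R. Herdeiro and E. Radu, arXiv:1504.08209.
\bibitem{Bizon} P. Bizo\'n, Acta Phys. Polon. B {\bf 25}, 877 (1994).
\bibitem{AD} A. Anabal\'on and N. Deruelle, arXiv:1307.2194.
\bibitem{numflat} U. Nucamendi and M. Salgado, gr-qc/0301062; X. Y. Chew, D. Yeom and J. L. Bl\'azquez-Salcedo, arXiv:2210.01313; X. Y. Chew and K.-G. Lim, arXiv:2307.13972.
\bibitem{TMN} T. Torii, K. Maeda and M. Narita, gr-qc/9809036.
\bibitem{GQ} C. Gao and J. Qiu, arXiv:2111.11582.
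\bibitem{ABS} A. Anabal\'on, J. Bi\v c\'ak and J. Saavedra, arXiv:1405.7893.
\bibitem{AdS} T. Torii, K. Maeda and M. Narita, Phys. Rev. D {\bf 64}, 044007 (2001).
\bibitem{HR} C. A. R. Herdeiro and E. Radu, arXiv:1403.2757; O. Chodosh and Y. Shlapentokh-Rothman, Commun. Math. Phys. {\bf 356}, 1155 (2017).
\bibitem{HW} S. Hollands and R. M. Wald, Commun. Math. Phys. {\bf 321}, 629 (2013), arXiv:1201.0463.
\bibitem{Keir} J. Keir, Class. Quantum Grav. {\bf 31}, 035014 (2014).
\bibitem{Sattinger} D. H. Sattinger, Indiana Univ. Math. J. {\bf 21}, 979 (1972).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001).
\bibitem{Dain} S. Dain, J. Differential Geom. {\bf 79}, 33 (2008).
\bibitem{Carter} B. Carter, Phys. Rev. Lett. {\bf 26}, 331 (1971); D. C. Robinson, Phys. Rev. Lett. {\bf 34}, 905 (1975).
\bibitem{CN} P. T. Chru\'sciel and L. Nguyen, arXiv:1102.1175.
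\bibitem{BH} J. Bardeen and G. T. Horowitz, Phys. Rev. D {\bf 60}, 104030 (1999).
\bibitem{bubbles} N. Oshita, K. Ueda and M. Yamaguchi, JHEP {\bf 01} (2020) 015; D. Saito and C.-M. Yoo, Phys. Rev. D {\bf 107}, 064043 (2023).
\bibitem{layers} H. Matano, Publ. RIMS Kyoto Univ. {\bf 15}, 401 (1979); R. V. Kohn and P. Sternberg, Proc. Roy. Soc. Edinburgh A {\bf 111}, 69 (1989).
\bibitem{MG} V. Moncrief and N. Gudapati, arXiv:2105.12632; N. Gudapati, arXiv:2507.08326.
\bibitem{KSW} M. Khuri, B. Sokolowsky and G. Weinstein, arXiv:1902.00501; OpenAI, {\it The Kerr--Newman Penrose Inequality for Axisymmetric Electrovacuum Exteriors}, preprint (2026), github.com/openai/math.
\end{thebibliography}

\end{document}
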